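# Adapting to unknown smoothness in contextual bandits: the exact frontier, in O(log log T) batches

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is widely held that a nonparametric contextual bandit cannot adapt to unknown smoothness without an extra assumption such as self-similarity. We show that in the standard two-armed model, with Hölder exponent at most one, this is false in every dimension $d\ge2$. One policy, knowing only the horizon $T$ and $d$, attains the minimax regret up to logarithmic factors for all smoothness and margin parameters in the nondegenerate range. It uses $2\lceil\log_2\log_2T\rceil$ batches, which is the optimal order even when the parameters are known. In every dimension, and for every fixed margin exponent, we determine exactly which regret exponents can be achieved simultaneously. For $d=1$, adaptation over all smoothness levels is possible if and only if the margin exponent is at most $0.962\ldots$. By a different method we prove model selection over linear spaces with no condition on the context distribution. When no margin condition is imposed, this extends adaptation to every smoothness $\beta>0$ and any fixed number of arms.

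## 1. Introduction

### 1.1 Model

In round $t\le T$ the learner sees $X_t\in[0,1]^d$, chooses $A_t\in\{-1,1\}$ and observes $Y_t=Y_t^{(A_t)}\in[0,1]$. The vectors $(X_t,Y_t^{(1)},Y_t^{(-1)})$ are i.i.d. Put
$$\Delta(x)=\mathbb E[Y^{(1)}-Y^{(-1)}\mid X=x],\qquad \mathrm{Reg}_T=\mathbb E\sum_{t\le T}|\Delta(X_t)|\,\mathbf 1\{A_t\Delta(X_t)<0\}.$$
Policies may randomize. A batched policy sees rewards only at the end of each batch.

The class $\mathcal P(\alpha,\beta)$, with constants $L,C_0,c_-,c_+>0$, consists of the instances such that:

- $X$ has a density with values in $[c_-,c_+]$;
- $|\Delta(x)-\Delta(y)|\le L\|x-y\|_\infty^\beta$ for all $x,y$;
- $\mathbb P(0<|\Delta(X)|\le u)\le C_0u^\alpha$ for all $u>0$.

It is usual to require each arm's mean to be Hölder. Our lower-bound instances have one constant arm, so all results hold under either convention.

Call $(\alpha,\beta)$ *admissible* if $0<\beta\le1$ and $0\le\alpha\le1/\beta$. This is the standard range: if $\alpha\beta>1$, one arm is optimal everywhere [22]. Define
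$$\theta=\theta(\alpha,\beta)=\frac{\beta+d-\alpha\beta}{2\beta+d},\qquad \nu=\nu(\alpha,\beta)=\frac{\beta+d}{\beta+d-\alpha\beta}.$$
For admissible parameters, $1\le\nu\le1+\alpha$.

### 1.2 Previous results

**Known smoothness.** The minimax regret is of order $T^\theta$ (Rigollet and Zeevi [22]; Perchet and Rigollet [20]). Hu, Kallus and Mao [11] treat $\beta>1$ under a regularity condition on the decision regions. Jiang and Ma [12] show that with $M$ batches the exponent becomes $\theta/(1-(1-\theta)^M)$. In [13] they determine the cost of not knowing $\alpha$. All these policies need $\beta$.

**Unknown smoothness.** Gur, Momeni and Wager [8] prove a two-class lower bound showing that adaptation to $\beta$ is impossible in general. The positive results of [21, 8, 3] assume self-similarity.

The lower bound has since been read as a blanket prohibition. It is called "widely acknowledged" in [3], and [13] states that "no single procedure can achieve the optimal rate simultaneously across different values of $\beta$". To my knowledge, neither the parameters for which adaptation fails nor its exact price had been determined.

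**Linear model selection.** The parametric analogue asks for regret $\tilde O(\sqrt{DT})$ when the rewards lie in a linear model of unknown dimension $D$ (Foster, Krishnamurthy and Luo [6, 7]; Objective 1 of Muthukumar and Krishnamurthy [19]).

- Under eigenvalue ("diversity") conditions on the features, [6] obtains $\tilde O(D^{1/3}T^{2/3})$. Square-root rates under diversity conditions appear in [5] and in a version of [14].
- Without such conditions, [19] obtains bounds $D^aT^{1-a}$ with $a<1/2$.
- For general policy classes the goal is unattainable (Marinov and Zimmert [18]).

### 1.3 New results

**Theorem 1 (upper bound).** Let $r\in(0,1)$, $T\ge4$ and $M=\lceil\log\log_2T/\log\frac1{1-r}\rceil$. There is a policy that depends only on $(r,T,d)$, uses at most $2M$ batches on a fixed grid, and satisfies
$$\sup_{\mathcal P(\alpha,\beta)}\mathrm{Reg}_T\le C(\log T)^6\left(T^{\theta}+T^r+T^{1-r\nu}\right)$$
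for all admissible $(\alpha,\beta)$ and all class constants. Here $C$ depends on $r$, $d$ and the class, but not on $T$.

**Theorem 2 (lower bound).** Let $\alpha>0$ and $0<\beta\le\bar\beta\le\min(1,1/\alpha)$. There are class constants and $c>0$ such that the following holds for all $T$ and $R\ge1$. Any policy, even a fully online one, with $\sup_{\mathcal P(\alpha,\bar\beta)}\mathrm{Reg}_T\le R$ has
$$\sup_{\mathcal P(\alpha,\beta)}\mathrm{Reg}_T\ge c\,TR^{-\nu(\alpha,\beta)}.$$

**Corollary 3 (adaptation for $d\ge2$).** With $r=1/2$, the policy of Theorem 1 has regret $O(T^\theta\log^6T)$ on every admissible class with $\alpha\beta\le d/2$. If $d\ge2$, this is every admissible class. The policy uses $2\lceil\log_2\log_2T\rceil$ batches, and this order is necessary.

Fix $\alpha>0$ and $\bar\beta\le\min(1,1/\alpha)$. Following Hadiji [10], call $\varphi:(0,\bar\beta]\to[0,1]$ *achievable* if one sequence of policies, indexed by $T$, has worst-case regret at most $T^{\varphi(\beta)+o(1)}$ on $\mathcal P(\alpha,\beta)$ for every $\beta\le\bar\beta$ and all class constants.

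**Corollary 4 (the frontier).** A function $\varphi$ is achievable if and only if, for some $r\in[\theta(\alpha,\bar\beta),1]$,
$$\varphi(\beta)\ge\max\{\theta(\alpha,\beta),\ r,\ 1-r\nu(\alpha,\beta)\}\qquad\text{for all }\beta\le\bar\beta .$$
If $d=1$ and $\bar\beta=\min(1,1/\alpha)$, the minimax exponent $\theta(\alpha,\cdot)$ is achievable if and only if $\alpha\le\alpha_*=0.962\ldots$, the largest root of $12\alpha^3+4\alpha^2-16\alpha+1$.

For example, take $d=\alpha=1$. Among policies that are optimal for Lipschitz rewards, the best exponent at smoothness $\beta$ is $\max\{\frac1{2\beta+1},\frac{2-\beta}3\}$. There is a loss exactly when $1/2<\beta<1$.

The last result concerns a more general model. Contexts are i.i.d. from an arbitrary distribution on an arbitrary space. There are $K$ arms, with rewards in $[0,1]$ and means $f(x,a)$. The learner is given linear spaces $V_1,\dots,V_J$ of functions of $(x,a)$, of dimensions $D_j\ge1$. It does not know the approximation errors
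$$e_j^2=\inf_{v\in V_j}\mathbb E\max_a\,(v(X,a)-f(X,a))^2 .$$

**Theorem 5 (model selection).** There is a universal constant $C$ and, for each $T\ge4$, a policy with
$$\mathrm{Reg}_T\le C\log^{3/2}(JT)\,\min_j\left(\sqrt{KD_jT}+\sqrt K\,e_jT\right).$$

If $f\in V_j$, the regret is $\tilde O(\sqrt{KD_jT})$ with no diversity condition. For bounded rewards and fixed $K$, this meets Objective 1 of [19] up to logarithms.

For contexts in $[0,1]^d$, take the spaces of piecewise polynomials of degree at most $k$ on dyadic cubes of side $2^{-m}$, separately for each arm, with $k,m\le\log_2T$. If the means are $\beta$-Hölder, Taylor's theorem with $k=\lceil\beta\rceil-1$ gives error $O(2^{-m\beta})$ in dimension $O(K2^{md})$. For fixed $K$, one policy therefore has regret $\tilde O(T^{(\beta+d)/(2\beta+d)})$ for **every** $\beta>0$. This is the minimax rate without a margin condition [22, 11].

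### 1.4 The idea

Eliminating arms appears to require a confidence band, and adaptive confidence bands do not exist [17]. However, a bandit can afford to be wrong on a small set. If the gap is about $\delta$, a mistake on a set of measure $1/(R\delta)$ costs only $T/R$.

Larger sets of mistakes can be found by inspecting about $R\delta$ random locations. Each inspection takes about $\delta^{-2}$ samples from the smallest neighbourhood that supplies them, so it needs no knowledge of $\beta$. Each sample costs $\delta$, so the total cost is $R$. The two costs balance at $R=\sqrt T$, which is at most the minimax regret when $d\ge2$.

The policy adds these audits to binned elimination [20, 12], Lepski's rule [15] and a batch grid of the type used in [4]. Randomly rechecking discarded arms is also used in nonstationary bandits [2]. The lower bound is a hidden-bump argument in the style of [16, 8].

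## 2. The policy of Theorem 1

Set
$$R=T^r,\quad \lambda=\log T,\quad \kappa=\frac1{16M},\quad n_i=\lceil T^{1-(1-r)^i}\rceil,\quad \sigma_i(j)=\lambda\sqrt{2^{jd}/n_i}.$$
A *cube of level $j$* is a half-open dyadic cube of side $2^{-j}$. A *dyadic number* is an integer power of 2. We write $|S|$ for Lebesgue measure.

To *explore* in a round is to choose $A_t$ uniformly and record $Z_t=A_t(2Y_t-1)\in[-1,1]$. Then $\mathbb E[Z_t\mid X_t]=\Delta(X_t)$. For a cube $Q$ explored throughout a batch, $\bar Z(Q)$ is the average of that batch's values $Z_t$ with $X_t\in Q$. It is $0$ if there are none.

The policy keeps a list of *claims* $(S,g,\delta)$ with disjoint sets $S$. A claim asserts that $\Delta\approx g$ on $S$, and it satisfies $\delta\le|g|<2\delta$ on $S$. To *exploit* at $x\in S$ is to play $\operatorname{sign}g(x)$. Points belonging to no claim are *open*. Initially there are no claims, and $j_0=0$.

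Epoch $i=1,\dots,M$ consists of two batches of $n_i$ rounds each. Since $n_M\ge T/2$, the epochs cover the horizon. Play stops at time $T$.

**Audit batch.** Each claim carries, for every dyadic $u\in[\delta,2]$, a list of *$u$-points*, drawn when the claim was created. The *spot* $Q_i(z,u)$ of a $u$-point $z$ is the cube containing $z$ of level
$$\max\{j\ge0:\sigma_i(j)\le\kappa u\}.$$
Explore on the open set and on all spots, and exploit elsewhere. At the end of the batch, a claim *passes* if
$$|\bar Z(Q_i(z,u))-g(z)|\le4i\kappa u\qquad\text{for every }u\text{ and every }u\text{-point }z. \tag{1}$$
Delete the claims that do not pass.

**Learning batch.** Let $O_i$ be the open set after these deletions. Explore on $O_i$ and exploit elsewhere. Then take the following steps.

1. Let $j_i$ be the smallest $j\ge j_{i-1}$ such that $|\bar Z(Q)-\bar Z(Q')|\le3\sigma_i(j')$ for every level-$j$ cube $Q\subseteq O_i$ and every subcube $Q'\subseteq Q$ of any level $j'\ge j$.
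2. Define $g_i=\bar Z(Q)$ on each level-$j_i$ cube $Q\subseteq O_i$.
3. For each dyadic $\delta\in[\sigma_i(j_i)/\kappa,\,1]$ for which $S=\{x\in O_i:\delta\le|g_i(x)|<2\delta\}$ is nonempty, create the claim $(S,g_i,\delta)$.
4. For each new claim and each dyadic $u\in[\delta,2]$, draw $k_u=\lfloor2\lambda Ru^2/\delta\rfloor$ independent uniform points of $S$. These are its $u$-points in all later audits.

The policy is well defined. The conditions in step 1 are vacuous once $3\sigma_i(j')\ge2$. The set $O_i$ is a union of level-$j_{i-1}$ cubes. A claim created in epoch $e<i$ has $\sigma_i(j_e)\le\sigma_e(j_e)\le\kappa\delta$, so its spots exist and lie inside $S$.

## 3. Proof of Theorem 1

Fix an instance in $\mathcal P(\alpha,\beta)$. Constants in $\lesssim$ depend only on $r$, $d$ and the class. We may assume that $L\ge1$ and that $T$ exceeds such a constant. For the analysis, let all $2M$ batches run to completion.

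Every $\delta$ and $u$ used by the policy lies in $[T^{-1/2},2]$, which contains at most $\lambda$ dyadic numbers. So at most $M\lambda$ claims are ever created. The margin condition gives
$$\int_{\{|\Delta|\le u\}}|\Delta|\,dx\lesssim u^{1+\alpha}. \tag{2}$$

### 3.1 The good event

Let $\Delta_Q=\mathbb E[\Delta(X)\mid X\in Q]$. For a claim $(S,g,\delta)$, put
$$B(u)=\{x\in S:|\Delta(x)-g(x)|>u/2\}.$$
Let $\mathcal G$ be the event that both of the following hold.

**(G1)** In either batch of each epoch $i$, every level-$j$ cube $Q$ explored throughout that batch satisfies $|\bar Z(Q)-\Delta_Q|\le\sigma_i(j)$.

**(G2)** For every claim and every dyadic $u\in[\delta,2]$, if $|B(u)|>\delta|S|/(Ru^2)$, then $B(u)$ contains a $u$-point.

For (G1), condition on the past, which fixes the explored region. There is nothing to prove if $\sigma_i(j)\ge2$. Otherwise $n_i2^{-jd}>\lambda^2/4$, and there are at most $T$ such cubes in total. By Chernoff's bound, such a cube receives at least $c_-n_i2^{-jd}/2$ samples, except with probability $e^{-c_-\lambda^2/32}$. Given such a count, Hoeffding's inequality bounds the probability of a deviation larger than $\sigma_i(j)$ by $2e^{-c_-\lambda^2/4}$. A union bound shows that (G1) fails with probability at most $1/T$.

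For (G2), the hypothesis forces $Ru^2/\delta>1$, so $k_u\ge\lambda Ru^2/\delta$. The set $B(u)$ is determined before the points are drawn. They all miss it with probability at most $e^{-\lambda}=1/T$.

Hence $\mathbb P(\mathcal G^c)\le(1+M\lambda^2)/T$. We work on $\mathcal G$ from now on.

### 3.2 Accuracy of estimates and audits

Define, for the analysis only,
$$j_i^*=\min\{j\ge0:L2^{-\beta j}\le\sigma_i(j)\},\qquad \varepsilon_i=\sigma_i(j_i^*).$$
Let $\eta_i$ be the smallest dyadic number that is at least $\varepsilon_i/\kappa$.

The sequence $j_i^*$ is nondecreasing, and $j_i^*\ge1$ because $\sigma_1(0)<1$. By minimality,
$$\varepsilon_i\lesssim2^{-\beta j_i^*},\qquad\text{and hence}\qquad\eta_i\lesssim M(\lambda^2/n_i)^{\beta/(2\beta+d)}. \tag{3}$$

**Lemma 6.** We have $j_i\le j_i^*$, and $|g_i-\Delta|\le5\varepsilon_i$ on $O_i$.

*Proof.* By induction, $j_{i-1}\le j_i^*$. Let $Q\subseteq O_i$ have level $j_i^*$, and let $Q'\subseteq Q$ have level $j'$. By smoothness, $|\Delta_Q-\Delta_{Q'}|\le\varepsilon_i$. So (G1) gives
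$$|\bar Z(Q)-\bar Z(Q')|\le2\varepsilon_i+\sigma_i(j')\le3\sigma_i(j').$$
Thus $j_i\le j_i^*$.

For $x\in O_i$, let $Q'$ be the level-$j_i^*$ cube containing $x$. Step 1 gives $|g_i(x)-\bar Z(Q')|\le3\varepsilon_i$. By (G1) and smoothness, $|\bar Z(Q')-\Delta(x)|\le2\varepsilon_i$. ∎

Suppose $u\ge\eta_i$ and $i'\ge i$. Then $\sigma_{i'}(j_i^*)\le\varepsilon_i\le\kappa u$, so the spot $Q_{i'}(z,u)$ has level at least $j_i^*$. Its bias and its noise are each at most $\kappa u$. Therefore
$$|\bar Z(Q_{i'}(z,u))-\Delta(z)|\le2\kappa u\qquad(u\ge\eta_i,\ i'\ge i). \tag{4}$$

Call a claim present at the start of epoch $i\ge2$ *firm in epoch $i$* if $\delta\ge\eta_{i-1}$.

**Lemma 7.** A claim that is firm in epoch $i$ passes audit $i$.

*Proof.* Every audited $u$ is at least $\eta_{i-1}$.

If the claim was created in epoch $i-1$, then Lemma 6 and (4) bound the left side of (1) by $5\varepsilon_{i-1}+2\kappa u\le7\kappa u\le4i\kappa u$.

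Otherwise the claim passed audit $i-1$, using the same points. By (4), the readings at $z$ in audits $i-1$ and $i$ differ by at most $4\kappa u$. This is exactly the increase in the tolerance in (1). ∎

### 3.3 Undetected errors are cheap

**Lemma 8.** Suppose that $(S,g,\delta)$ passes audit $i$. Put $w=\max(\delta,\eta_i)$ and $F=\{x\in S:|\Delta(x)-g(x)|\ge w\}$. Then
$$\int_F|\Delta|\,dx\lesssim\lambda R^{-\nu}.$$

*Proof.* Since $|\Delta-g|\le2$, the set $F$ is the union of at most $\lambda$ shells
$$F(u)=\{x\in S:u\le|\Delta-g|<2u\},\qquad u\in[w,2]\text{ dyadic}.$$
On $F(u)$ we have $|\Delta|\le4u$. It suffices to show that $I(u):=\int_{F(u)}|\Delta|\,dx\lesssim R^{-\nu}$ for each such $u$.

By (1) and (4), every $u$-point satisfies $|\Delta(z)-g(z)|\le(4M+2)\kappa u\le u/2$. So no $u$-point lies in $B(u)$. Put $W=\delta|S|$. Then (G2) and $F(u)\subseteq B(u)$ give
$$|B(u)|\le\frac{W}{Ru^2},\qquad I(u)\le\frac{4W}{Ru}. \tag{5}$$

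Let $b=2c_+/c_-$. If $u\le16b/R$, then (2) gives $I(u)\lesssim R^{-(1+\alpha)}\le R^{-\nu}$. So assume that $u>16b/R$ and that $F(u)$ is nonempty.

*Bounding $W$.* Let $e$ be the epoch in which the claim was created. By (G1), each level-$j_e$ cube $Q\subseteq S$ has $|\Delta_Q|\ge\delta-\kappa\delta\ge\delta/2$. Hence $W\le b\int_S|\Delta|\,dx$.

Each point of $S$ either has $|\Delta|\le3u$ or lies in a shell $F(u')$ with $u'\ge u$. By (2) and (5),
$$W\le Cu^{1+\alpha}+\frac{8bW}{Ru}\le Cu^{1+\alpha}+\frac W2.$$
So $W\lesssim u^{1+\alpha}$, and (5) becomes
$$|B(u)|\lesssim u^{\alpha-1}/R,\qquad I(u)\lesssim u^\alpha/R. \tag{6}$$

*Bounding $u$.* Pick $x_0\in F(u)$. By Lemma 6 and (3),
$$u\le5\varepsilon_e\lesssim2^{-\beta j_e^*}\le2^{-\beta j_e}.$$
So the level-$j_e$ cube containing $x_0$, on which $g$ is constant, has side $\gtrsim u^{1/\beta}$. All points of this cube within distance $(u/(4L))^{1/\beta}$ of $x_0$ lie in $B(u)$. Hence $|B(u)|\gtrsim u^{d/\beta}$.

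Comparison with (6) gives $u\lesssim R^{-\beta/(\beta+d-\alpha\beta)}$. Therefore
$$I(u)\lesssim R^{-1-\alpha\beta/(\beta+d-\alpha\beta)}=R^{-\nu}.\qquad∎$$

### 3.4 Summing the regret

Given the past, the rule used in a batch is fixed. So $\mathrm{Reg}_T$ is the expectation of a sum over batches: the number of rounds played before time $T$, times the one-round regret of that rule. This sum is always at most $T$, so $\mathcal G^c$ contributes $O(M\lambda^2)$. We bound the sum on $\mathcal G$.

Epoch 1 costs at most $2n_1\lesssim R$. Fix $i\ge2$ and write $\eta=\eta_{i-1}$. Let $E_i$ be the union of the sets $F$ of Lemma 8 over all claims that passed audit $i-1$. We split the contexts into three groups.

**(a) Contexts in $E_i$.** By Lemma 8, these cost $\lesssim M\lambda^2R^{-\nu}$ per round, whatever is played. The total over the horizon is $\lesssim M\lambda^2TR^{-\nu}$.

**(b) Contexts outside $E_i$ and outside all firm claims.** We show that $|\Delta(x)|\le2\eta$.

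- If $x\in O_{i-1}$, then $|g_{i-1}(x)|<\eta$. Otherwise, since $\eta\ge\sigma_{i-1}(j_{i-1})/\kappa$, step 3 would have put $x$ in a firm claim. Lemma 6 now gives $|\Delta(x)|\le\eta+5\kappa\eta\le2\eta$.
- If $x\notin O_{i-1}$, then $x$ lies in a claim that passed audit $i-1$ and has $\delta\le\eta/2$. Since $x\notin E_i$, we get $|\Delta(x)|<2\delta+\eta\le2\eta$.

By (2) and (3), these contexts cost
$$\lesssim n_i\eta^{1+\alpha}\lesssim M^{1+\alpha}\lambda^2\,n_i\,n_{i-1}^{-(1-\theta)}$$
in epoch $i$. With $q=(1-r)^{i-1}$,
$$n_i\,n_{i-1}^{-(1-\theta)}\le2T^{(1-q)\theta+qr}\le2(T^\theta+T^r).$$

**(c) Contexts outside $E_i$ and inside a firm claim $(S,g,\delta)$.** Here $|\Delta-g|<\delta$. For a claim created in epoch $i-1$ this follows from Lemma 6, and for an older claim it follows from the definition of $E_i$. So exploitation chooses the optimal arm, and $|\Delta|<3\delta$.

By Lemma 7 the claim remains in force during both batches. Regret therefore arises only on its spots, during the audit. By maximality of its level, the spot of a $u$-point has volume at most $2^d\lambda^2/(\kappa^2u^2n_i)$. The claim thus costs
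$$\lesssim n_i\,\delta\sum_u k_u\,\frac{\lambda^2}{\kappa^2u^2n_i}\lesssim M^2\lambda^4R.$$
Summing over at most $M\lambda$ claims and $M$ epochs gives $\lesssim M^4\lambda^5R$.

Since $M=O(\log\lambda)$, adding these contributions proves Theorem 1. ∎

## 4. The lower bound and the frontier

### 4.1 Proof of Theorem 2

Let $X$ be uniform. Arm $-1$ is Bernoulli$(1/2)$ and arm $1$ is Bernoulli$(1/2+\Delta(x))$. Put
$$\delta=R^{-\beta/(\beta+d-\alpha\beta)}\le1,\qquad h=\delta^{1/\beta}\le\delta^\alpha,\qquad \Delta^0(x)=-\tfrac14\max(\delta,\,x_1^{1/\alpha}).$$
Since $1/\alpha\ge\bar\beta$, the function $\Delta^0$ is $\bar\beta$-Hölder, and hence $\beta$-Hölder, with constant $\max(1,1/\alpha)$. Also $\mathbb P(|\Delta^0|\le u)\le(4u)^\alpha$.

On the slab $\{x_1\le\delta^\alpha\}$ we have $\Delta^0=-\delta/4$. The slab contains $N\ge2^{-d}\delta^\alpha h^{-d}$ cubes of side $h$ with disjoint interiors. For such a cube $Q$, with centre $z$, define
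$$\Delta^Q(x)=\frac\delta4\,\psi\!\left(\frac{\|x-z\|_\infty}{h}\right)\ \text{ on }Q,\qquad\psi(s)=\operatorname{sign}(1-4s)\,|1-4s|^\beta,$$
and let $\Delta^Q=\Delta^0$ elsewhere.

*Membership in the classes.* We have $\psi(1/2)=-1$ and $|\psi(s)-\psi(s')|\le8|s-s'|^\beta$. So $\Delta^Q-\Delta^0$ is $\beta$-Hölder with constant 2.

For $u\ge\delta/4$, the sets $\{|\Delta^Q|\le u\}$ and $\{|\Delta^0|\le u\}$ coincide. For $u<\delta/4$, the first is a shell inside $Q$ of volume at most
$$d\,h^d(4u/\delta)^{1/\beta}\le d\,\delta^\alpha(4u/\delta)^\alpha=d(4u)^\alpha.$$
With $L=2+\max(1,1/\alpha)$ and $C_0=d4^\alpha$, all these instances lie in $\mathcal P(\alpha,\beta)$, and $\Delta^0$ lies in $\mathcal P(\alpha,\bar\beta)$.

*Indistinguishability.* Under $\Delta^0$, each pull of arm 1 costs at least $\delta/4$. So some cube $Q$ receives at most $4R/(\delta N)$ such pulls in expectation. All Bernoulli means lie in $[1/4,3/4]$, so each such pull contributes at most $\frac43\delta^2$ to the Kullback–Leibler divergence. By the chain rule, the laws of the history satisfy
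$$\mathrm{KL}(\mathbb P^0,\mathbb P^Q)\le2^{d+3}R\,\delta^{1+d/\beta-\alpha}=2^{d+3}.$$

*Regret.* On $Q^\circ=\{\|x-z\|_\infty\le h/8\}$ we have $\Delta^Q\ge\delta/8$ and $\Delta^0=-\delta/4$. The context $X_t$ is independent of the past, so the Bretagnolle–Huber inequality gives
$$\mathbb P^0(A_t=1\mid X_t\in Q^\circ)+\mathbb P^Q(A_t=-1\mid X_t\in Q^\circ)\ge\tfrac12\exp(-2^{d+3}).$$
Summing over $t$, the two regrets add up to at least a constant times $T\delta h^d=TR^{-\nu}$. Both instances belong to $\mathcal P(\alpha,\beta)$. ∎

### 4.2 Proof of Corollary 3

Since $\nu\ge1$, we have $1-\nu/2\le1/2$. Also $\theta\ge1/2$ exactly when $\alpha\beta\le d/2$. This gives the regret bound.

For the number of batches, fix an admissible pair with $\alpha>0$. Theorem 2 of [12] states that every $m$-batch policy has worst-case regret at least $c\,m^{-C}T^{\theta/(1-(1-\theta)^m)}$. Regret $T^\theta\,\mathrm{polylog}(T)$ thus forces
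$$(1-\theta)^m\log T=O(\log\log T+\log m),$$
and so $m=\Omega(\log\log T)$. ∎

### 4.3 Proof of Corollary 4

Sufficiency follows from Theorem 1; the case $r=1$ is trivial.

For necessity, take policies achieving $\varphi$. Let $\varphi_0(\beta)\le\varphi(\beta)$ be the supremum, over class constants, of
$$\limsup_{T\to\infty}\ \frac{\log\sup_{\mathcal P(\alpha,\beta)}\mathrm{Reg}_T}{\log T}.$$
Put $r=\varphi_0(\bar\beta)$. The minimax lower bound [22] gives $\varphi_0\ge\theta$. The classes are nested, so $\varphi_0\ge r$. Theorem 2 with $R=T^{r+\epsilon}$ and $\epsilon\downarrow0$ gives $\varphi_0\ge1-r\nu$.

Now let $d=1$ and $\bar\beta=\min(1,1/\alpha)$. Write $s=1+1/\beta$, so that $\theta=\frac{s-\alpha}{s+1}$ and $\nu=\frac{s}{s-\alpha}$. Achieving $\theta$ forces $r=\theta(\alpha,\bar\beta)$. Since $\theta$ increases with $s$, it is achievable exactly when
$$\theta(\alpha,\bar\beta)\ge H(s):=\frac{(1+\alpha)(s-\alpha)}{s(s+1)}\qquad\text{for all }s\ge\max(2,1+\alpha).$$
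On $s>0$, the function $H$ increases up to $s_0=\alpha+\sqrt{\alpha^2+\alpha}$ and then decreases.

- If $\alpha\ge1$, then $H(1+\alpha)=\theta(\alpha,\bar\beta)$ and $s_0>1+\alpha$. The condition fails.
- If $\alpha\le4/5$, then $s_0\le2$ and $H(2)\le(2-\alpha)/3=\theta(\alpha,1)$. The condition holds.
- If $4/5<\alpha<1$, then $s_0>2$. The condition says that $(2-\alpha)s^2-(1+4\alpha)s+3\alpha(1+\alpha)\ge0$ for all $s>0$. The discriminant is $12\alpha^3+4\alpha^2-16\alpha+1$. It increases on $[4/5,1]$ and vanishes at $\alpha_*$. ∎

## 5. Proof of Theorem 5

Notation in this section is independent of Sections 2–4, and all constants are universal.

We use inverse gap weighting [1, 23] together with a test whose error scales as $\sqrt D/n$. Such tests were brought to this problem in [6], and were combined with inverse gap weighting in [14]. Two ingredients let us remove the distributional conditions and allow misspecification:

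- We use a projection matrix with its diagonal blocks deleted, a classical device in specification testing, and certify only a *truncated* error. No covariance matrix has to be estimated.
- We run the test under several weightings.

We use one cited result [9, Theorem 11.3]. Suppose responses lie in $[0,1]$. The least-squares fit over a $D$-dimensional linear space, computed from $n$ i.i.d. samples and clipped to $[0,1]$, has expected squared $L^2$ error at most $CD(1+\log n)/n$ plus 8 times the squared $L^2$ approximation error of the space. This holds for any design distribution.

### 5.1 The policy

For a function $g$ of $(x,a)$, write $G_g(x,a)=\max_{a'}g(x,a')-g(x,a)$. Let $\ell$ be the smallest odd integer that is at least $60\log(JT)$.

The state is a triple $(g,n,s)$, initially $(0,1,1)$. A *stage* proceeds as follows.

**1. Play.** Put $\zeta=\sqrt{Ks/n}$. For $\tau\ge\zeta$, put
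$$w_\tau(x,a)=\frac{\zeta}{K(\tau+G_g(x,a))}.$$
Let $p(a\mid x)=w_\zeta(x,a)$ for all arms except one maximizer of $g(x,\cdot)$, which receives the remaining probability. Then $w_\tau\le p$. Play $p$ for $2\ell$ blocks of $n$ rounds each.

**2. Fit.** For each $j$ and each of the first $\ell$ blocks, compute the clipped least-squares fit over $V_j$. These $\ell J$ functions are the *candidates*.

**3. Test.** Take a candidate $h$, an index $j$, and $\tau\in\{2^k\zeta:0\le k\le\log_2T\}$. On each of the last $\ell$ blocks, form $Z\in\mathbb R^{nK}$ with entries
$$Z_{t,a}=\mathbf 1\{A_t=a\}\,\frac{\sqrt{w_\tau(X_t,a)}}{p(a\mid X_t)}\,\big(Y_t-h(X_t,a)\big).$$
Let $\Pi$ be the orthogonal projection onto
$$\left\{\big(\sqrt{w_\tau(X_t,a)}\,v(X_t,a)\big)_{t,a}:\ v\in V_j+\mathrm{span}(h)\right\}.$$
Let $\Lambda$ be the block-diagonal matrix formed by the $K\times K$ diagonal blocks $\Pi_{tt}$. Put $U=Z^\top(\Pi-\Lambda)Z$.

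*Accept* $h$ if, for all $j$ and $\tau$, the median of the $\ell$ values of $U$ is at most $s+8\sqrt{D_j}$.

**4. Update.** If some candidate $h$ is accepted, move to $(h,2n,s)$. Otherwise move to $(g,n,2s)$.

### 5.2 The test

Define
$$\|h-f\|_p^2=\mathbb E\sum_ap(a\mid X)(h-f)^2(X,a),\qquad \omega(x)=\sum_a\frac{(h-f)^2(x,a)}{\tau+G_g(x,a)},$$
and put $\bar\omega=\mathbb E\min(\omega(X),1)$.

**Lemma 9.** Condition on the data preceding the test blocks, and fix $h,j,\tau$. On one test block, each of the following holds with probability at least $13/16$:
$$U\le32n\|h-f\|_p^2+16+8\sqrt{D_j}, \tag{7}$$
$$\frac{\zeta n}K\,\bar\omega\le4U+C\left(\sqrt{D_j}+\frac{\zeta D_j}K+\frac{\zeta ne_j^2}\tau\right). \tag{8}$$

*Proof.* Condition on the contexts. The vectors $Z_t\in\mathbb R^K$ are independent, with means
$$\mu_{t,a}=\sqrt{w_\tau(X_t,a)}\,(f-h)(X_t,a).$$
The matrix $\mathbb E[Z_tZ_t^\top]$ is diagonal, with entries at most $w_\tau/p\le1$. So $\mathrm{Cov}(Z_t)\preceq I$.

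Let $H=\Pi-\Lambda$. Its diagonal blocks vanish, $\|H\|\le1$, and $\|H\|_F^2\le\operatorname{rank}\Pi\le2D_j$. Hence $U$ has conditional mean $\mu^\top H\mu$. Its linear and quadratic parts in $Z-\mu$ are uncorrelated, so its conditional variance is at most $4\|H\mu\|^2+2\|H\|_F^2$. By Chebyshev's inequality, with probability at least $15/16$,
$$|U-\mu^\top H\mu|\le8\|H\mu\|+8\sqrt{D_j}. \tag{9}$$

*Proof of (7).* Inequality (9) gives $U\le2\|\mu\|^2+16+8\sqrt{D_j}$. By Markov's inequality and $w_\tau\le p$, we have $\|\mu\|^2\le16n\|h-f\|_p^2$ with probability at least $15/16$.

*Proof of (8).* Put $\mu^\perp=(I-\Pi)\mu$ and $q=\mu^\top(I-\Lambda)\mu$. Since $0\preceq\Lambda\preceq I$,
$$\mu^\top H\mu=q-\|\mu^\perp\|^2,\qquad\|H\mu\|=\|(I-\Lambda)\mu-\mu^\perp\|\le\sqrt q+\|\mu^\perp\|.$$
So (9) implies
$$q\le2U+4\|\mu^\perp\|^2+16\sqrt{D_j}+96. \tag{10}$$

For every $v\in V_j$ we have $\|\mu^\perp\|^2\le\sum_{t,a}w_\tau(X_t,a)(f-v)^2(X_t,a)$. Also $\sum_aw_\tau\le\zeta/\tau$. By Markov's inequality, $\|\mu^\perp\|^2\le16\zeta ne_j^2/\tau$ with probability at least $15/16$.

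Next, $\|\mu_t\|^2=(\zeta/K)\,\omega(X_t)$ and $\sum_t\|\Pi_{tt}\|\le\operatorname{tr}\Pi\le2D_j$. Therefore
$$q\ge\sum_t(1-\|\Pi_{tt}\|)\,\|\mu_t\|^2\ge\frac\zeta K\Big(\sum_t\min(\omega(X_t),1)-2D_j\Big).$$
By Chebyshev's inequality, the last sum is at least $n\bar\omega-4\sqrt{n\bar\omega}\ge n\bar\omega/2-8$ with probability at least $15/16$. Substituting both bounds into (10) gives (8). ∎

### 5.3 Regret

Let $s_*=\min_j(D_j\log T+Te_j^2)$, and let $D$ and $e$ belong to a minimizing index. We may assume $Ks_*\le T$, since otherwise the theorem is trivial. Throughout, $n\le T$. Put $\tau_n=\sqrt{Ks_*/n}$.

**A good event.** By Hoeffding's inequality, each of (7) and (8) holds for the median of $U$ except with probability $e^{-\ell/6}$. By the cited regression bound and Markov's inequality, some candidate satisfies $n\|h-f\|_p^2\lesssim s_*$, except with probability $2^{-\ell}$.

By a union bound, with probability $1-O(1/T)$ all these statements hold in every completed stage, for all $h,j,\tau$. The complementary event contributes $O(1)$ to the regret. We work on the good event.

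**The parameter $s$ stays small.** By (7), some candidate is accepted whenever $s$ exceeds a constant multiple of $s_*$. So $1\le s\lesssim s_*$ and $\zeta\lesssim\tau_n$ at all times. Each stage doubles $n$ or $s$, so there are $O(\log T)$ stages.

**Accepted candidates are accurate.** Let $\tau$ be the smallest tested value with $\tau\ge\tau_n$. It exists because $\tau_n/\zeta\le\sqrt T$, and it satisfies $\tau\lesssim\tau_n$. For any accepted $h$, inequality (8) gives
$$\bar\omega\lesssim\frac{Ks}{\zeta n}+\frac{K\sqrt D}{\zeta n}+\frac Dn+\frac{Ke^2}{\tau}=\zeta+\sqrt{\frac{KD}{ns}}+\frac Dn+\frac{Ke^2}\tau\lesssim\tau_n+\tau_n^2.$$
Since $\bar\omega\le1$, it follows that
$$\bar\omega\lesssim\tau_n. \tag{11}$$

**The error in the gaps contracts.** Define
$$b_g(x)=\max_a\Big(|G_g(x,a)-G_f(x,a)|-\tfrac12G_f(x,a)\Big)\in[0,1].$$
Then $G_g\le\frac32G_f+b_g$ and $G_f\le2G_g+2b_g$. At each $x$ and for each arm,
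$$|h-f|\le\sqrt{\omega\,(\tau+G_g)}\le\omega+\frac{\tau+G_g}4\le\frac38G_f+\xi,\qquad \xi:=\omega+\frac{\tau+b_g}4.$$
This implies $|\max_ah-\max_af|\le\xi$, and hence $|G_h-G_f|\le\frac38G_f+2\xi$. Since $b_h\le1$,
$$b_h\le\tfrac12b_g+\tfrac12\tau+2\min(\omega,1).$$
By (11), $\mathbb E\,b_h(X)\le\frac12\mathbb E\,b_g(X)+C\tau_n$.

Initially $b_g\le1\le\tau_1$. Each acceptance replaces $\tau_n$ by $\tau_{2n}=\tau_n/\sqrt2$. Since $\sqrt2/2<1$, induction gives $\mathbb E\,b_g(X)\lesssim\tau_n$ in every state $(g,n,s)$.

**Conclusion.** We have $\sum_ap(a\mid x)G_g(x,a)\le\zeta$. So the one-round regret in a stage is at most $2\zeta+2\mathbb E\,b_g(X)\lesssim\tau_n$.

A stage lasting $N\le2\ell n$ rounds therefore costs $\lesssim N\tau_n\lesssim\sqrt{\ell Ks_*N}$. The lengths of the $O(\log T)$ stages sum to $T$. By Cauchy–Schwarz,
$$\mathrm{Reg}_T\lesssim\ell\sqrt{KTs_*},$$
which proves Theorem 5. ∎

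## 6. What remains open

The frontier is proved for two arms and $\beta\le1$. Theorem 5 covers $K$ arms and all $\beta>0$, but it does not exploit a margin condition, and we do not claim $O(\log\log T)$ batches for it. The frontier for $\beta>1$ under a margin condition remains open, as do the optimal logarithmic factors.

## References

1. N. Abe, P. Long. Associative reinforcement learning using linear probabilistic concepts. ICML, 1999.
2. P. Auer, P. Gajane, R. Ortner. Adaptively tracking the best bandit arm with an unknown number of distribution changes. COLT, 2019.
3. C. Cai, T. T. Cai, H. Li. Transfer learning for contextual multi-armed bandits. *Ann. Statist.*, 2024. arXiv:2211.12612.
4. N. Cesa-Bianchi, O. Dekel, O. Shamir. Online learning with switching costs and other adaptive adversaries. NeurIPS, 2013.
5. N. Chatterji, V. Muthukumar, P. Bartlett. OSOM: A simultaneously optimal algorithm for multi-armed and linear contextual bandits. AISTATS, 2020.
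6. D. Foster, A. Krishnamurthy, H. Luo. Model selection for contextual bandits. NeurIPS, 2019. arXiv:1906.00531.
7. D. Foster, A. Krishnamurthy, H. Luo. Open problem: Model selection for contextual bandits. COLT, 2020. arXiv:2006.10940.
8. Y. Gur, A. Momeni, S. Wager. Smoothness-adaptive contextual bandits. *Oper. Res.*, 2022. arXiv:1910.09714.
9. L. Györfi, M. Kohler, A. Krzyżak, H. Walk. *A Distribution-Free Theory of Nonparametric Regression.* Springer, 2002.
10. H. Hadiji. Polynomial cost of adaptation for X-armed bandits. NeurIPS, 2019. arXiv:1905.10221.
11. Y. Hu, N. Kallus, X. Mao. Smooth contextual bandits: Bridging the parametric and non-differentiable regret regimes. *Oper. Res.*, 2022. arXiv:1909.02553.
12. R. Jiang, C. Ma. Batched nonparametric contextual bandits. arXiv:2402.17732.
13. R. Jiang, C. Ma. The adaptivity barrier in batched nonparametric bandits: Sharp characterization of the price of unknown margin. arXiv:2511.03708.
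14. S. K. Krishnamurthy, A. Propp, S. Athey. Towards costless model selection in contextual bandits: A bias-variance perspective. arXiv:2106.06483.
15. O. Lepski, E. Mammen, V. Spokoiny. Optimal spatial adaptation to inhomogeneous smoothness. *Ann. Statist.*, 1997.
16. A. Locatelli, A. Carpentier. Adaptivity to smoothness in X-armed bandits. COLT, 2018.
17. M. Low. On nonparametric confidence intervals. *Ann. Statist.*, 1997.
18. T. Marinov, J. Zimmert. The Pareto frontier of model selection for general contextual bandits. NeurIPS, 2021. arXiv:2110.13282.
19. V. Muthukumar, A. Krishnamurthy. Universal and data-adaptive algorithms for model selection in linear contextual bandits. ICML, 2022. arXiv:2111.04688.
20. V. Perchet, P. Rigollet. The multi-armed bandit problem with covariates. *Ann. Statist.*, 2013.
21. W. Qian, Y. Yang. Randomized allocation with arm elimination in a bandit problem with covariates. *Electron. J. Stat.*, 2016.
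22. P. Rigollet, A. Zeevi. Nonparametric bandits with covariates. COLT, 2010.
23. D. Simchi-Levi, Y. Xu. Bypassing the monster: A faster and simpler optimal algorithm for contextual bandits under realizability. *Math. Oper. Res.*, 2022.
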